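\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\ol}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\fosp}{\mathfrak{osp}}
\newcommand{\uqV}{U_{q}(\fosp(V))}
\newcommand{\UdqV}{U_{q}(\widehat{\fosp}(V))}

\begin{document}

\title{Orthosymplectic $R$-matrices via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
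We give a short proof of the formula of Hong and Tsymbaliuk for the affine orthosymplectic $R$-matrix of an arbitrary
parity sequence. The difference of the two sides of the intertwining equation has zero residues, and its expansions at
$0$ and $\infty$ lie in disjoint ranges of the principal grading, so it vanishes. This one argument covers all Chevalley
generators and all parity sequences. We deduce the formula for the finite $R$-matrix without decomposing the tensor square,
and we also obtain the uniqueness of the affine intertwiner and the Yang-Baxter equation.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}

\subsection{Summary}
\

The trigonometric $R$-matrices of the vector representations in types $BCD$ were found by Bazhanov~\cite{b} and
Jimbo~\cite{jim}. In Jimbo's approach, $R(z)$ is characterized by linear equations, one for each generator of the quantum
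affine algebra, which say that it intertwines two tensor products of evaluation modules. Solutions attached to Lie
superalgebras appeared in~\cite{bs}, and the orthosymplectic $R$-matrix of the distinguished Dynkin diagram was given
in~\cite{mdgl}.

For a Lie superalgebra, the coproduct and hence the $R$-matrix depend on the Dynkin diagram. Hong and Tsymbaliuk treated
all diagrams of $\fosp(V)$. Their main result~\cite[Theorem~6.3]{ht} is an explicit affine intertwiner $R(z)$, and it rests
on their formula~\cite[Theorem~4.6]{ht} for the finite $R$-matrix. They check the finite intertwining equations by
multiplying out matrix units, with three cases at the last node. They then write $R(z)$ as a Yang-Baxterization in the sense
of~\cite{gwx} and carry out two further computations of this kind at the affine node. To identify the finite matrix with
the universal one, they determine the submodule structure of $V\otimes V$, which is not semisimple when $V$ has
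superdimension zero.

Algethami, Kryazhevskikh, and Mudrov~\cite{akm} recently rederived the finite formula by a recursion along the Hasse diagram
of $V$. They solve the intertwining equations coefficient by coefficient for each of the three types of the last node, and
they do not consider the spectral parameter. The scalar factor relating $R(z)$ to the universal affine $R$-matrix is computed
in~\cite{ht2}.

In this note, we prove both theorems of Hong and Tsymbaliuk, for every parity sequence, without expanding the intertwining
equations in matrix units. Up to a scalar factor, $R(z)$ is a constant matrix plus two simple poles. The residues are
multiples of the graded permutation and of a rank one operator coming from the invariant form, and each residue is an
intertwiner at its own pole. The difference of the two sides of the equation for $e_i$ is therefore a Laurent polynomial
in $z$. Expanding it at $z=0$ shows that it has only terms of principal height $\geq 1$, and expanding it at $z=\infty$
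shows that it has only terms of height $\leq 0$. Hence it is zero. The generators $f_i$ and the affine node need no
separate treatment, and the finite formula becomes a consequence of the affine one.

The ingredients are classical. Writing trigonometric solutions as sums of poles, and proving identities between them by
comparing residues, goes back to Belavin and Drinfeld~\cite{bd} and Bazhanov~\cite{b}. The partial fraction
form~\eqref{eq:S} is also used in~\cite{ht2}. The relation $R_\infty-R_0=(q-q^{-1})(\tau-Q)$ between the two limits is the
Kauffman skein relation~\cite{bw}, and Lemma~\ref{lem:transpose} deforms a familiar identity from the rational case,
cf.~\cite{aacfr}. The uniqueness argument of Section~\ref{sec:finite} is standard, cf.~\cite[Theorem~4.1.2]{l}, and is used
for the same purpose in~\cite[Propositions~3.1,~5.2]{akm}. Our contribution is the application of residues and the principal
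grading to Jimbo's linear equations, which we have not found in the literature.

\subsection{Outline}
\

The paper is organized as follows.

\smallskip
\noindent
$\bullet$
In Section~\ref{sec:setup}, we fix the notation and recall the evaluation modules.

\smallskip
\noindent
$\bullet$
In Section~\ref{sec:affine}, we state and prove the main result, Theorem~\ref{thm:affine}. The only outside fact used is
the identity $(\rho,\alpha)=\frac12(\alpha,\alpha)$ for the simple roots of $\fosp(V)$.

\smallskip
\noindent
$\bullet$
In Section~\ref{sec:finite}, we deduce the formula for the finite $R$-matrix and its inverse, Theorem~\ref{thm:finite}.

\smallskip
\noindent
$\bullet$
In Section~\ref{sec:YBE}, which is not needed for these two theorems, we prove the uniqueness of $R(z)$ and the
Yang-Baxter equation. In~\cite{ht}, both are inferred from the generic irreducibility of tensor products.


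\section{Orthosymplectic Lie superalgebras and quantum groups}\label{sec:setup}

\subsection{Setup and notations}
\

Our conventions are those of~\cite{ht}. Let $m,n\geq 0$ with $n$ even and $N=m+n>2$. Put $s=\lfloor N/2\rfloor$ and
$i'=N+1-i$. Let $V$ be a superspace of dimension $(m|n)$ over $\BF=\BC(q^{1/2})$, with a homogeneous basis $v_1,\dots,v_N$
whose parities $\ol{i}=|v_i|$ satisfy $\ol{i}=\ol{i'}$ and are otherwise arbitrary. Choose signs $\vartheta_i$ with
$\vartheta_i=1$ for even $v_i$ and $\vartheta_{i'}=-\vartheta_i$ for odd $v_i$. Tensor products obey the sign rule
$(x\otimes y)(x'\otimes y')=(-1)^{|y||x'|}xx'\otimes yy'$, and $\tau$ is the graded permutation of $V\otimes V$.

The Lie superalgebra $\fosp(V)$ is spanned by the matrices
\begin{equation*}
  X_{ab}=E_{ab}-t_{ab}E_{b'a'} \,, \qquad \text{where} \quad
  t_{ab}=(-1)^{\ol{a}(\ol{a}+\ol{b})}\vartheta_a\vartheta_b=t_{b'a'} \,.
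\end{equation*}
Let $P=\bigoplus_{i=1}^s\BZ\ve_i$, and set $\ve_{i'}=-\ve_i$ for all $i$, so that $\ve_{s+1}=0$ for odd $N$. The vector $v_a$
has weight $\ve_a$, and the matrices $E_{ab},X_{ab}$ have weight $\ve_a-\ve_b$. The bilinear form on
$\widehat{P}=\BZ\delta\oplus P$ is
\begin{equation}\label{eq:form}
  (\ve_i,\ve_j)=(-1)^{\ol{i}}(\delta_{ij}-\delta_{ij'}) \quad (1\leq i,j\leq N) \,, \qquad (\delta,\widehat{P})=0 \,.
\end{equation}

\subsection{Simple roots and the Weyl vector}
\

The affine simple roots are $\alpha_i=\delta_{i0}\,\delta+\ve_{a_i}-\ve_{b_i}$ for $0\leq i\leq s$, where
\begin{equation*}
  (a_i,b_i)=
  \begin{cases}
    (1',1) & \text{if } i=0 \text{ and } v_1 \text{ is odd} \,, \\
    (2',1) & \text{if } i=0 \text{ and } v_1 \text{ is even} \,, \\
    (s-1,s+1) & \text{if } i=s \text{ and both } N \text{ and } v_s \text{ are even} \,, \\
    (i,i+1) & \text{otherwise} \,.
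  \end{cases}
\end{equation*}
They form a basis of $\mathbb{Q}\otimes\widehat{P}$. The \emph{height} is the linear function with $\hgt(\alpha_i)=1$ for
all $0\leq i\leq s$.

The positive roots of $\fosp(V)$ are the $\ve_a-\ve_b$ with $a<b<a'$, of parity $\ol{a}+\ol{b}$, and the even roots $2\ve_a$
with $a\leq s$ and $v_a$ odd. Let $\rho$ be half the sum of the even positive roots minus half the sum of the odd ones.
We define a linear function on $\widehat{P}$ by
\begin{equation*}
  \hat\rho(r\delta+\mu)=r(m-n-2)+(\rho,\mu) \qquad (r\in\BZ,\ \mu\in P) \,.
\end{equation*}

\begin{Lem}\label{lem:rho}
We have $\hat\rho(\alpha_i)=\frac12(\alpha_i,\alpha_i)$ for all $0\leq i\leq s$.
\end{Lem}

\begin{proof}
For $i\geq 1$ this is the standard property of $\rho$, see~\cite[Proposition~1.33]{cw}. The roots $\ve_1-\ve_b$ contribute
$\sum_{1<b<1'}(-1)^{\ol{b}}$ to $(\rho,2\ve_1)$, and the root $2\ve_1$, if present, contributes $-2$.
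If $v_1$ is odd, then $(\rho,2\ve_1)=m-n$, so $\hat\rho(\alpha_0)=-2=\frac12(\alpha_0,\alpha_0)$.
If $v_1$ is even, then $(\rho,2\ve_1)=m-n-2$. In this case $\alpha_0=\alpha_1+\delta-2\ve_1$, so
$\hat\rho(\alpha_0)=\hat\rho(\alpha_1)$, while $(\alpha_0,\alpha_0)=(\alpha_1,\alpha_1)$.
\end{proof}

\subsection{Evaluation modules}
\

The quantum affine supergroup $\UdqV$, see~\cite{y} and~\cite[\S6.1]{ht}, is generated by $e_i,f_i$ $(0\leq i\leq s)$ and
the group-like elements $q^{\pm h_i/2},\gamma^{\pm1},D^{\pm1}$. Its coproduct satisfies
\begin{equation*}
  \Delta(x)=q^{h_i/2}\otimes x+x\otimes q^{-h_i/2} \qquad \text{for} \quad x=e_i,f_i \,.
\end{equation*}
The elements $e_i,f_i,q^{\pm h_i/2}$ with $i\geq 1$ generate $\uqV$. In the evaluation module $V[u,u^{-1}]$, the element
$\gamma$ acts as the identity, $D$ acts by the substitution $u\mapsto qu$, and
\begin{equation}\label{eq:ev}
  \varrho_u(e_i)=c_i^+u^{\delta_{i0}}X_{a_ib_i} \,, \quad
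  \varrho_u(f_i)=c_i^-u^{-\delta_{i0}}X_{b_ia_i} \,, \quad
  \varrho_u(q^{h_i/2})=k_i\coloneqq\sum_{j=1}^N q^{(\alpha_i,\ve_j)/2}E_{jj} \,.
\end{equation}
For suitable constants $c_i^\pm\in\BF^\times$, these are the modules $\varrho_u^{a,b}$ of~\cite[\S6.2]{ht}; note that
$X_{jj'}=2E_{jj'}$ for odd $v_j$. We prove Theorem~\ref{thm:affine} generator by generator, for arbitrary $c_i^\pm$.
Thus we use neither the defining relations of $\UdqV$ nor the fact that~\eqref{eq:ev} satisfies them.


\section{R-matrices with a spectral parameter}\label{sec:affine}

\subsection{Explicit R-matrices}
\

Put $\eta=q-q^{-1}$ and $\xi=q^{-m+n+2}$. For $1\leq i,j\leq N$, let
\begin{equation*}
  \tau^{ij}=(-1)^{\ol{j}}E_{ij}\otimes E_{ji} \,, \qquad
  Q^{ij}=(-1)^{\ol{i}\,\ol{j}}\vartheta_i\vartheta_j\,q^{(\rho,\ve_i-\ve_j)}E_{ij}\otimes E_{i'j'} \,.
\end{equation*}
Then $\tau=\sum_{i,j}\tau^{ij}$. We set $Q=\sum_{i,j}Q^{ij}$ and $K=\sum_{i,j}q^{(\ve_i,\ve_j)}E_{ii}\otimes E_{jj}$, and define
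\begin{equation*}
  R_0=K^{-1}-\eta\sum_{i<j}(\tau^{ij}-Q^{ij}) \,, \qquad R_\infty=K+\eta\sum_{i>j}(\tau^{ij}-Q^{ij}) \,.
\end{equation*}
These are the operators $R_0,R_\infty$ of~\cite{ht}, because~\eqref{eq:form} gives
\begin{equation*}
  K^{\pm1}=1+(q^{\pm1/2}-q^{\mp1/2})\sum_{i}(-1)^{\ol{i}}E_{ii}\otimes
  \big(q^{\pm(\ve_i,\ve_i)/2}E_{ii}-q^{\mp(\ve_i,\ve_i)/2}E_{i'i'}\big) \,.
\end{equation*}
Since $q^r-q^{-r}=\eta r$ for $r\in\{0,\pm1\}$, formula~\eqref{eq:form} also gives
$K-K^{-1}=\eta\sum_i(\tau^{ii}-Q^{ii})$. Hence
\begin{equation}\label{eq:skein}
  R_\infty-R_0=\eta(\tau-Q) \,.
\end{equation}

We can now state the main result, which is~\cite[Theorem~6.3]{ht}.

\begin{Thm}\label{thm:affine}
Let $z=u/v$ and
\begin{equation*}
  R(z)=(z-\xi)R_\infty+\eta\,\frac{z-\xi}{z-1}\,\tau-\eta\,\xi\,Q \,.
\end{equation*}
For any $m,n$ and any parity sequence as above, the operator $\hat{R}(z)=\tau\circ R(z)$ satisfies
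\begin{equation}\label{eq:main}
  \hat{R}(z)\circ(\varrho_u\otimes\varrho_v)\Delta(x)=(\varrho_v\otimes\varrho_u)\Delta(x)\circ\hat{R}(z)
  \qquad \text{for all} \quad x\in\UdqV \,.
\end{equation}
\end{Thm}

\begin{Rem}
The operator $(z-1)R(z)$ is polynomial in $z$. So, if $D^{\pm1}$ is omitted, one may specialize $u,v$ to any nonzero numbers.
\end{Rem}

We shall work with the rescaled matrix
\begin{equation}\label{eq:S}
  S(z)=\frac{R(z)}{z-\xi}=R_\infty+\frac{\eta}{z-1}\,\tau-\frac{\eta\,\xi}{z-\xi}\,Q \,.
\end{equation}
It suffices to check~\eqref{eq:main} on generators. It holds for the group-like ones, since $S(z)$ preserves the total weight
and $z$ is unchanged when $u,v$ are both multiplied by $q$.

For the rest of this Section, fix $0\leq i\leq s$ and a sign $\epsilon=\pm1$. We consider $x=e_i$ and $X=X_{a_ib_i}$ if
$\epsilon=1$, and $x=f_i$ and $X=X_{b_ia_i}$ if $\epsilon=-1$. Write $k=k_i$ and $\epsilon\alpha_i=d\delta+\mu$, so that
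$\mu\in P$ is the weight of $X$. After multiplying by $\tau$ and cancelling scalar factors, \eqref{eq:main} becomes the
vanishing of
\begin{equation}\label{eq:Omega}
  \Omega(z)=S(z)A(z)-B(z)S(z) \,, \qquad \text{where} \quad
  \begin{aligned}
    A(z)&=z^dX\otimes k^{-1}+k\otimes X \,, \\
    B(z)&=z^dX\otimes k+k^{-1}\otimes X \,.
  \end{aligned}
\end{equation}

\subsection{Residues}
\

Let $Y\mapsto Y^\sT$ be the linear map on $\End(V)$ given by $E_{ab}^\sT=t_{ab}\,q^{-(\rho,\ve_a-\ve_b)}E_{b'a'}$.
From $t_{ab}=t_{b'a'}$ and $\ve_{j'}=-\ve_j$ we get
\begin{equation}\label{eq:XT}
  X^\sT=-q^{-(\rho,\mu)}X \,, \qquad (k^{\pm1})^\sT=k^{\mp1} \,.
\end{equation}

\begin{Lem}\label{lem:transpose}
For any $Y\in\End(V)$, we have $Q(Y\otimes1)=Q(1\otimes Y^\sT)$ and $(Y\otimes1)Q=(1\otimes Y^\sT)Q$.
\end{Lem}

\begin{proof}
Let $Y=E_{ab}$. By the sign rule, both sides of the first and of the second identity are equal to
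\begin{equation*}
  t_{ab}\sum_j(-1)^{\ol{j}\,\ol{b}}\vartheta_j\vartheta_b\,q^{(\rho,\ve_j-\ve_a)}E_{jb}\otimes E_{j'a'}
  \qquad \text{and} \qquad
  \sum_j(-1)^{\ol{b}\,\ol{j}}\vartheta_b\vartheta_j\,q^{(\rho,\ve_b-\ve_j)}E_{aj}\otimes E_{b'j'} \,,
\end{equation*}
respectively.
\end{proof}

\begin{Prop}\label{prop:residues}
The function $\Omega(z)$ is a Laurent polynomial in $z$.
\end{Prop}

\begin{proof}
By~\eqref{eq:S}, it is enough to show that $\tau A(z)-B(z)\tau$ vanishes at $z=1$ and that $QA(z)-B(z)Q$ vanishes at $z=\xi$.
This also covers the case $\xi=1$, where the two poles merge. The first claim is clear.

For the second, put $c=q^{-\hat\rho(\epsilon\alpha_i)}=\xi^dq^{-(\rho,\mu)}$. Then $\xi^dX^\sT=-cX$ by~\eqref{eq:XT}.
Lemma~\ref{lem:rho} gives $c=q^{-(\alpha_i,\mu)/2}$, that is, $k^{-1}Xk=cX$. Using Lemma~\ref{lem:transpose} to move
everything into the second tensor factor, we obtain
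\begin{equation*}
  QA(\xi)=Q\big(1\otimes(-cXk^{-1}+k^{-1}X)\big)=0 \,, \qquad
  B(\xi)Q=\big(1\otimes(-ckX+Xk)\big)Q=0 \,. \qedhere
\end{equation*}
\end{proof}

\subsection{Expansions at zero and infinity}
\

We grade the algebra $\End(V)^{\otimes2}[z,z^{-1}]$ by $\widehat{P}$, using only $z$ and the first tensor factor:
\begin{equation}\label{eq:grading}
  \deg(z^rE_{ab}\otimes Y)=r\delta+\ve_a-\ve_b \,.
\end{equation}
The height of a homogeneous term is the height of its degree. Let $S^+$ and $S^-$ be the power series expansions of $S(z)$
at $z=0$ and $z=\infty$, respectively.

\begin{Prop}\label{prop:expansions}
We have $S^\pm=K^{\mp1}+(\text{terms with }\pm\hgt\geq1)$.
\end{Prop}

\begin{proof}
For $r\in\BZ$ and $1\leq a,b\leq N$, put $C^r_{ab}=z^r(\tau^{ab}-\xi^{-r}Q^{ab})$ and $\ell=rN+b-a$. Expanding the two
fractions in~\eqref{eq:S} as geometric series, and using~\eqref{eq:skein} at $z=0$, we find
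\begin{equation*}
  S^+=K^{-1}-\eta\sum_{\ell>0}C^r_{ab} \,, \qquad S^-=K+\eta\sum_{\ell<0}C^r_{ab} \,.
\end{equation*}
Consider the $N$ \emph{steps} $\sigma_j=\ve_j-\ve_{j+1}$ $(1\leq j<N)$ and $\sigma_N=\delta+\ve_N-\ve_1$, arranged in a cycle.
For $\pm\ell>0$, the element $\pm\deg C^r_{ab}$ is a sum of $|\ell|$ consecutive steps. Every step is a simple root, with at
most two exceptions:
\begin{equation*}
  \sigma_s=\alpha_s-\alpha_{s-1} \quad \text{if } N \text{ and } v_s \text{ are even} \,, \qquad
  \sigma_N=\alpha_0-\alpha_1 \quad \text{if } v_1 \text{ is even} \,.
\end{equation*}
The exceptional steps have height $0$. They are not adjacent, because the first occurs only for $N=2s\geq4$.
Therefore $\pm\hgt(\deg C^r_{ab})\geq1$, unless $\pm\deg C^r_{ab}$ is a single exceptional step. In that case $b=a'$ and
$v_a$ is even, so that
\begin{equation*}
  C^r_{ab}=z^r\big(1-q^{\hat\rho(r\delta+\ve_a-\ve_b)}\big)E_{aa'}\otimes E_{a'a} \,.
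\end{equation*}
This is zero by Lemma~\ref{lem:rho}, as each exceptional step is a difference of two simple roots of equal length.
\end{proof}

\subsection{Proof of the main result}
\

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Since $X$ has weight $\mu$ and $k^2v_j=q^{\epsilon(\mu,\ve_j)}v_j$, conjugation by $K^\epsilon$ sends $X\otimes1$ to
$X\otimes k^2$ and $1\otimes X$ to $k^2\otimes X$. Thus
\begin{equation}\label{eq:cartan}
  K^{-\epsilon}(k\otimes X)=(k^{-1}\otimes X)K^{-\epsilon} \,, \qquad
  K^{\epsilon}(X\otimes k^{-1})=(X\otimes k)K^{\epsilon} \,.
\end{equation}
In $A(z)$ and $B(z)$, the summands $z^dX\otimes k^{\mp1}$ have height $\epsilon$, and the summands $k^{\pm1}\otimes X$ have
height $0$. By Proposition~\ref{prop:residues}, $\Omega(z)$ is equal to both of its expansions. Substituting first
$S^\epsilon$ and then $S^{-\epsilon}$ from Proposition~\ref{prop:expansions} into~\eqref{eq:Omega}, we get
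\begin{align*}
  \Omega(z)&=\big\{K^{-\epsilon}(k\otimes X)-(k^{-1}\otimes X)K^{-\epsilon}\big\}
    +(\text{terms with }\epsilon\cdot\hgt\geq1) \,, \\
  \Omega(z)&=z^d\big\{K^{\epsilon}(X\otimes k^{-1})-(X\otimes k)K^{\epsilon}\big\}
    +(\text{terms with }\epsilon\cdot\hgt\leq0) \,.
\end{align*}
Both expressions in braces vanish by~\eqref{eq:cartan}. No term satisfies both inequalities, so $\Omega(z)=0$.
\end{proof}

\begin{Rem}
The same proof gives the $A$-type affine intertwiner of~\cite[Appendix~A]{ht}. There $Q$ is absent and every step is a
simple root, so Lemmas~\ref{lem:rho} and~\ref{lem:transpose} are not needed.
\end{Rem}


\section{Finite R-matrices}\label{sec:finite}

\subsection{Universal construction}
\

Let $U^+$ and $U^-$ be the subalgebras of $\uqV$ generated by the $e_i$ and by the $f_i$, respectively. The universal
$R$-matrix, see~\cite{y0} and, in the even case, \cite[Theorem~7.3]{jan}, yields a $\uqV$-module automorphism of $V\otimes V$
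of the form
\begin{equation}\label{eq:universal}
  \hat{R}_{VV}=\tau\circ K^{-1/2}\circ\Theta\circ K^{-1/2} \,, \qquad
  \Theta=1+\sum_{\nu>0}\Theta_\nu \,, \quad \Theta_\nu\in U^+_\nu\otimes U^-_{-\nu} \,.
\end{equation}
We need nothing else about $\hat{R}_{VV}$. The following result is~\cite[Theorem~4.6]{ht}.

\begin{Thm}\label{thm:finite}
We have $\hat{R}_{VV}=\tau\circ R_0$ and $\hat{R}_{VV}^{-1}=\tau\circ R_\infty$.
\end{Thm}

\subsection{Proof of the formula}
\

\begin{Lem}\label{lem:generate}
The $\uqV$-module $V\otimes V$ is generated by $V\otimes v_N$.
\end{Lem}

\begin{proof}
Up to nonzero scalars, $e_i$ sends $v_{b_i}$ to $v_{a_i}$ and $v_{a_i'}$ to $v_{b_i'}$. So every $v_j$ with $j<N$ is
proportional to $e_iv_l$ for some $i\geq1$ and $l>j$. If a submodule contains $V\otimes v_l$, then it contains
\begin{equation*}
  \Delta(e_i)(w\otimes v_l)-e_iw\otimes k_i^{-1}v_l=\pm k_iw\otimes e_iv_l
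\end{equation*}
for all homogeneous $w\in V$, hence it contains $V\otimes e_iv_l$. The claim follows by descending induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By~\eqref{eq:skein} and~\eqref{eq:S}, we have $S(0)=R_0$ and $S(\infty)=R_\infty$. The action of $\uqV$ does not involve
$u,v$, so Theorem~\ref{thm:affine} shows that $\tau R_0$ and $\tau R_\infty$ are module endomorphisms of $V\otimes V$.

The vector $v_N$ is killed by $f_1,\dots,f_s$ and by all strictly lower triangular matrices. Hence both
$\hat{R}_{VV}$ and $\tau R_0$ act on $V\otimes v_N$ as $\tau K^{-1}$, and they are equal by Lemma~\ref{lem:generate}.
For the same reason, $R_\infty$ acts on $v_N\otimes V$ as $K$. Thus $(\tau R_\infty)(\tau R_0)$ acts on $V\otimes v_N$ as
$\tau K\tau K^{-1}=1$, and it is the identity by Lemma~\ref{lem:generate}.
\end{proof}


\section{Uniqueness and the Yang-Baxter equation}\label{sec:YBE}

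\subsection{Uniqueness}
\

The case $(m,n)=(4,0)$ needs one adjustment. Here $\mathfrak{so}_4$ is not simple, and $\alpha_0$ affinizes only one of its
two summands, so the equations~\eqref{eq:main} do not determine $R(z)$ up to a scalar. In this case only, we add a second
affine node, with the root $\alpha=\delta-\alpha_1$ and the pair $(a,b)=(2,1)$, and we impose the two resulting equations as
well. The matrix $S(z)$ satisfies them, because the proof of $\Omega(z)=0$ used only that $\hgt(\alpha)=1$ and
$\hat\rho(\alpha)=\frac12(\alpha,\alpha)$.

\begin{Prop}\label{prop:unique}
Let $T\in\End(V)^{\otimes2}((z))$ preserve the total weight and satisfy $TA(z)=B(z)T$ for all nodes and both signs.
Then $T$ is an $\BF((z))$-multiple of $S(z)$.
\end{Prop}

\begin{proof}
The vector $v_1\otimes v_1$ spans a weight space, on which $S(z)$ is nonzero. Subtracting a multiple of $S(z)$, we may assume
that $T(v_1\otimes v_1)=0$. Suppose that $T\neq0$, and let $z^rT'$ be a nonzero homogeneous component of $T$ of the smallest
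height, with respect to~\eqref{eq:grading}. Then $T'(v_1\otimes v_1)=0$, and the terms of lowest height in the equations give
\begin{equation*}
  T'(k_i\otimes X_{a_ib_i})=(k_i^{-1}\otimes X_{a_ib_i})T' \,, \qquad
  T'(X_{b_ia_i}\otimes k_i^{-1})=(X_{b_ia_i}\otimes k_i)T' \,.
\end{equation*}
So $\ker T'$ is stable under all $k_i\otimes X_{a_ib_i}$ and $X_{b_ia_i}\otimes k_i^{-1}$.

The matrices $X_{b_ia_i}$ lead from $v_1$ to every basis vector. The matrices $X_{a_ib_i}$ lead from $v_N$ to every basis
vector, and they also lead from $v_1$ to $v_N$. Indeed, the path is $v_1\to v_N$ for odd $v_1$, it is $v_1\to v_2\to v_N$ for
$(m,n)=(4,0)$, and it is $v_1\to v_{2'}\to\dots\to v_2\to v_N$ otherwise. Hence $\ker T'=V\otimes V$, a contradiction.
\end{proof}

\subsection{The Yang-Baxter equation}
\

We use the leg notation, with $S_{21}=\tau S\tau$. The argument below is the usual comparison of poles, cf.~\cite{bd,b}.

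\begin{Thm}
We have $R_{12}(u/v)R_{13}(u/w)R_{23}(v/w)=R_{23}(v/w)R_{13}(u/w)R_{12}(u/v)$.
\end{Thm}

\begin{proof}
The matrix $S(z)$ is invertible because $R_0$ is. As $\tau A(1/z)\tau=z^{-d}B(z)$ and $\tau B(1/z)\tau=z^{-d}A(z)$,
Proposition~\ref{prop:unique} applies to $S_{21}(1/z)^{-1}$. So there is a scalar function $\phi$ with
\begin{equation}\label{eq:unitarity}
  S_{12}(z)S_{21}(1/z)=S_{21}(1/z)S_{12}(z)=\phi(z) \,,
\end{equation}
and conjugation by $\tau$ shows that $\phi(z)=\phi(1/z)$.

Applying $\sT$ in the first tensor factor sends $K$ to $K^{-1}$, $\tau^{ij}$ to $(Q^{ji})_{21}$, and $Q^{ij}$ to
$(\tau^{i'j'})_{21}$. It therefore sends $S(\xi z)$ to
$\big(R_0+\frac{\eta}{1-z}\tau-\frac{\eta}{1-\xi z}Q\big)_{21}$, which equals $S_{21}(1/z)$ by~\eqref{eq:skein}.
Lemma~\ref{lem:transpose} now gives
\begin{equation}\label{eq:crossing}
  Q_{12}S_{13}(\xi z)=Q_{12}S_{32}(1/z) \,, \qquad S_{13}(\xi z)Q_{12}=S_{32}(1/z)Q_{12} \,.
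\end{equation}

Let $F(u)$ be the difference of the two sides of the claimed equation, with $R$ replaced by $S$, and put $y=v/w$.
The possible poles of $F(u)$ are at $u=v,\,w,\,\xi v,\,\xi w$. The corresponding residues are multiples of the following four
expressions (when $\xi=1$, they are added in pairs):
\begin{align*}
  &\tau_{12}S_{13}(y)S_{23}(y)-S_{23}(y)S_{13}(y)\tau_{12} \,, &&
   S_{12}(1/y)\tau_{13}S_{23}(y)-S_{23}(y)\tau_{13}S_{12}(1/y) \,, \\
  &Q_{12}S_{13}(\xi y)S_{23}(y)-S_{23}(y)S_{13}(\xi y)Q_{12} \,, &&
   S_{12}(\xi/y)Q_{13}S_{23}(y)-S_{23}(y)Q_{13}S_{12}(\xi/y) \,.
\end{align*}
The first is clearly zero. The second vanishes by~\eqref{eq:unitarity}, the third by~\eqref{eq:crossing}
and~\eqref{eq:unitarity}, and the fourth by~\eqref{eq:crossing} with the legs $2,3$ interchanged. So $F(u)$ is a Laurent
polynomial in $u$.

Grade it as in~\eqref{eq:grading}, with $u$ in place of $z$. By Proposition~\ref{prop:expansions}, for either sign,
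\begin{equation*}
  F(u)=\big[K_{12}^{\mp1}K_{13}^{\mp1},\,S_{23}(y)\big]+(\text{terms with }\pm\hgt\geq1) \,.
\end{equation*}
The commutator vanishes because $S_{23}(y)$ preserves the total weight of its two legs. Hence $F(u)=0$.
\end{proof}


\end{document}
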